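# Spontaneous stripe order in a spin-orbit-coupled Bose-Einstein condensate stabilized by echoes of momentum-space hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak optical lattice that couples the two band minima of a spin-orbit-coupled condensate produces stripes of high contrast, but it also fixes their position. We show theoretically that the same lattice, applied in echo pulses at random positions, stabilizes stripes whose position is free. The pulses reverse the interaction that separates the two minima and cancel the Raman detuning. The resulting effective energy has a stripe ground state with two gapless sound modes. This holds at every Raman coupling below $4E_R$, even for spin-independent interactions, so the contrast can approach unity. For a dilute gas we prove stability in the full two-band Gross-Pitaevskii equation, uniformly in wavelength, volume and dimension, over a time that grows as the inverse cycle duration.

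*Introduction.* A supersolid breaks gauge symmetry and translation symmetry spontaneously. In a Bose-Einstein condensate (BEC) with Raman spin-orbit coupling (SOC), this happens when both minima of the lower band are occupied [1,2]. At low density the stripes have contrast $s=\hbar\Omega_R/4E_R$. They are stable only if

$$s^2<\frac{2\gamma}{1+2\gamma},$$

where $\gamma$ is the ratio of spin to density interaction. For $^{87}$Rb this means $s<0.05$. Even a vanishing interspin scattering length only gives $s<\sqrt{2/3}$. The tolerance to detuning is limited by the spin interaction energy.

Bersano *et al.* [3], building on Ref. [4], obtained long-lived stripes at $s=0.675$ by coupling the minima with a static lattice. That lattice breaks translation symmetry explicitly and gives the crystal mode a gap [5].

Spontaneous stripes have instead been strengthened by raising $\gamma$, through spatial separation of the spins [6,7] or a Feshbach resonance [8]. The latter method revealed the crystal modes in $^{41}$K, with stripes surviving to $s\approx0.5$. The contrast can also be raised transiently by a fast Raman ramp [9], and there are proposals based on spin-1 gases [10]. Reference [11] is a recent review.

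Here we remove the restriction on $s$ without changing any scattering length or pinning the stripes. We use only the lattice of Ref. [3], with its depth and position controlled in time.

Several ingredients are borrowed. The echo and the rescaling of an interaction by $-1/2$ come from magnetic resonance [12]. Rabi coupling is known to reverse the miscibility of ordinary mixtures [13]. Random pulse sequences have been used for decoupling and to slow heating [14]. To our knowledge, the use of these ideas to create an unpinned crystal is new, as is the stability theorem. We first construct the drive, then find its effective ground state, and finally bound the lifetime.

*Spin-orbit coupling with pulsed hopping.* We set $\hbar=k_R=E_R=1$ and work in one, two or three dimensions. For a uniform gas of mean density $\bar n$ and wave function $\sqrt{\bar n}\,\psi$, the Gross-Pitaevskii equation (GPE) is

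$$i\partial_t\psi=\Big[K+V(x,t)-\frac\delta2\sigma_z\Big]\psi+\varepsilon^2\frac{\partial\,\mathcal U}{\partial\psi^\dagger},\tag{1}$$

$$K=K_x+q_\perp^2,\qquad K_x=(q_x-\sigma_z)^2+2s\sigma_x+s^2,\qquad \mathcal U=\tfrac12n^2+\tfrac12\gamma n_z^2+\gamma' n\,n_z .$$

Here $n=\psi^\dagger\psi$, $n_z=\psi^\dagger\sigma_z\psi$ and $\varepsilon^2=g\bar n>0$. The couplings are

$$4g=g_{\uparrow\uparrow}+g_{\downarrow\downarrow}+2g_{\uparrow\downarrow},\qquad 4\gamma g=g_{\uparrow\uparrow}+g_{\downarrow\downarrow}-2g_{\uparrow\downarrow},\qquad 4\gamma' g=g_{\uparrow\uparrow}-g_{\downarrow\downarrow}.$$

The model of Ref. [3] has $\gamma=\gamma'=0$.

The bands are $E_\pm=(\sqrt{q_x^2+s^2}\pm1)^2+q_\perp^2$. For $0<s<1$ the lower one vanishes at $q_x=\pm k$, with $k=\sqrt{1-s^2}$. The spinors at these minima are $\chi_+=(\cos a,-\sin a)^T$ and $\chi_-=(\sin a,-\cos a)^T$, where $\sin2a=s$ and $\cos2a=k$.

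As in the usual mixture picture [1,8], write

$$\mathcal L\phi=\phi_+\chi_+e^{ikx}+\phi_-\chi_-e^{-ikx},\qquad \rho=\phi^\dagger\phi,\qquad \mathbf S=\phi^\dagger\boldsymbol\Sigma\phi,$$

where $\boldsymbol\Sigma$ are Pauli matrices acting on the two minima. The state $\psi=\mathcal L\phi$ has

$$n=\rho+s\,(S_x\cos2kx+S_y\sin2kx),\qquad n_z=kS_z.\tag{2}$$

The azimuth of $\mathbf S$ is therefore the stripe position.

Average $\mathcal U$ over one stripe period and use $|\mathbf S|=\rho$. In the slow variables $\varepsilon^2t$ and $\varepsilon(x/k,\mathbf r_\perp)$, the energy at $\delta=0$ is $H_{\hat z}$, where for any unit vector $\mathbf n$ we define

$$H_{\mathbf n}=\int|\nabla\phi|^2+\frac12\Big(1+\frac{s^2}2\Big)\rho^2-\frac\kappa2(\mathbf n\cdot\mathbf S)^2+k\gamma'\rho\,\mathbf n\cdot\mathbf S,\qquad \kappa=\frac{s^2}2-\gamma k^2 .\tag{3}$$

We assume $\gamma>-1$ and $\kappa>0$, the regime in which undriven stripes are unstable. For $\gamma'=0$ they decay at the rate $\kappa g\bar n$.

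The drive is built in three steps.

1. A **pulse** of area $\theta$ and phase $b$ is the lattice $V=(\varepsilon\theta/s)\cos(2kx-b)$, applied for a time $1/\varepsilon$. By Eq. (2), it rotates $\mathbf S$ by $\theta$ about $\mathbf e_b=(\cos b,\sin b,0)$. A negative area corresponds to a lattice shifted by half a period.
2. An **echo** consists of pulses $\pi/2,\,-\pi,\,\pi/2$ with a common phase, separated by two waits of length $t_c/8$.
3. A **cycle** consists of four echoes with phases $b,\ b+\pi/2,\ b+3\pi/2,\ b+\pi$. For each cycle, $b$ is drawn independently and uniformly from $[0,2\pi)$.

We write $\tau=g\bar n\,t_c$ for the waiting time per cycle in slow units. The potential averages to zero at every point during each echo. Its probability law is invariant under all translations, so the drive prefers no position.

*Effective ground state.* Let $F$ be the evolution during a wait, and let $R=\exp(-i\pi\,\mathbf e_b\cdot\boldsymbol\Sigma/4)$. An echo acts as

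$$RFR^{-2}FR=(RFR^{-1})(R^{-1}FR).$$

Since $R^{-1}\Sigma_zR=\mathbf n\cdot\boldsymbol\Sigma$ with $\mathbf n=\hat z\times\mathbf e_b$, this is evolution under $H_{\mathbf n}$ followed by evolution under $H_{-\mathbf n}$.

A uniform detuning adds opposite rotations about $\mathbf n$ in the two halves. These rotations are symmetries of both $H_{\mathbf n}$ and $H_{-\mathbf n}$. They therefore cancel exactly within the model (3), whatever the ratio $\delta/g\bar n$.

A cycle is thus a sequence of eight flows, each of duration $\tau/8$, with axes

$$\mathbf n_1,\ -\mathbf n_1,\ \mathbf n_2,\ -\mathbf n_2,\ -\mathbf n_2,\ \mathbf n_2,\ -\mathbf n_1,\ \mathbf n_1,\tag{4}$$

where $\mathbf n_1$ and $\mathbf n_2$ are orthogonal and lie in the $xy$ plane. Averaging over the sequence removes the $\gamma'$ term and replaces $(\mathbf n\cdot\mathbf S)^2$ by $(\rho^2-S_z^2)/2$. Averaging any single flow over $b$ does the same. Both averages give

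$$H_{\rm eff}=\int|\nabla\phi|^2+\frac A2\rho^2+\frac B2S_z^2,\qquad A=1+\frac{s^2}4+\frac{\gamma k^2}2,\qquad B=\frac\kappa2 .\tag{5}$$

Both coefficients are positive. The interaction that separated the two minima now mixes them.

At mean density one, $H_{\rm eff}$ equals $\int|\nabla\phi|^2+\frac A2(\rho-1)^2+\frac B2S_z^2$ up to a constant. Apart from a global phase, its minimizers are exactly

$$\phi_\vartheta=\frac1{\sqrt2}\begin{pmatrix}e^{-i\vartheta/2}\\ e^{i\vartheta/2}\end{pmatrix},\qquad n=1+s\cos(2kx-\vartheta),\tag{6}$$

with $\vartheta$ arbitrary. Linearizing about them [Eq. (S5)] gives two gapless branches,

$$\omega_{\rm density}^2=w(w+2A),\qquad \omega_{\rm crystal}^2=w(w+\kappa),\qquad w=\frac{k^2p_x^2+p_\perp^2}{g\bar n},\tag{7}$$

where $\mathbf p$ is the excitation momentum and $\omega$ is in units of $g\bar n$. The second branch is the crystal phonon that a static lattice gaps.

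The full contrast $s$ appears at the end of each cycle. During a wait, only the component of $\mathbf S$ along $\mathbf e_b$ remains in the plane. For small $\tau$ and $|\delta|t_c$, the time-averaged density therefore shows stationary stripes at the same position, with contrast $s/2$.

*Stripe stability.* An effective ground state need not be long-lived, because driven condensates suffer parametric instabilities [15]. We therefore return to Eq. (1), with both bands and the finite pulses included.

Let $\phi_m$ be the spatially uniform spinor obtained from $\phi_\vartheta$ after $m$ cycles of the flows (4), and let $\vartheta_m$ be its azimuth. Errors are measured in a Fourier norm $\|\cdot\|$, defined in Eq. (S1), which bounds the maximum of $|\psi|$.

**Theorem.** *Fix $s,\gamma,\gamma'$ as above and any $D>0$. There are constants $c,C>0$, depending only on these four numbers, with the following property. Let*

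$$\tau\le c,\qquad \varepsilon\le\tau^7,\qquad 1\le T\le1/\tau .$$

*Let $\delta$ be constant during each echo and otherwise arbitrary, with $|\delta|t_c\le D$. Start Eq. (1) from $\mathcal L\phi_\vartheta+u_0$, with any $\vartheta$. Then over the first $T/\tau$ cycles:*

*(i) For every realization, $\phi_m$ has $|S_z|\le C\tau^2T$ and $|\vartheta_m-\vartheta|\le C(\tau T)^2$.*

*(ii) For a linear perturbation at any quasimomentum, in either band, the expected maximum amplification is at most $CT$.*

*(iii) For any $0<\xi\le c/T^2$, the solution at the end of every cycle $m$ satisfies $\|\psi-\mathcal L\phi_m\|\le\xi$, with probability at least $1-CT(\|u_0\|+\tau^4)/\xi$.*

The proof is given in the Supplementary Materials. The factor $T$ in (ii) reflects the usual linear drift of a Goldstone phase.

Choosing $T$ as a small fixed fraction of $1/\tau$ shows that the stripes keep their contrast and position for a time of order

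$$\frac1{(g\bar n)^2\,t_c}.$$

This exceeds the undriven decay time by a factor of order $1/\tau$. The allowed detuning, $D/t_c=Dg\bar n/\tau$, exceeds the entire interaction energy by a factor of the same order. At the Raman coupling of Ref. [3], the unpinned contrast is $0.675$, about fourteen times the static limit for $^{87}$Rb.

A leading-order estimate, which is not part of the theorem, explains why the positions are random. For $\gamma'=0$, the oscillating part of the energy is a pair-hopping term $\pm\kappa\,{\rm Re}[e^{-2ib}(\phi_+^*\phi_-)^2]$, with signs $+,-,-,+$ in the four echoes. In one cycle it creates pairs with $w\gg1$ with an amplitude of modulus

$$\frac{\kappa\tau}2\,\frac{|\sin\zeta|\,(1-\cos\zeta)}{\zeta},\qquad \zeta=\frac{w\tau}2 .$$

At fixed $b$, resonant amplitudes add coherently. The growth rate then stays of order $\kappa$, however small $\tau$ is. At random $b$ the probabilities add instead, and the fastest mode population grows at a rate of about $0.22\,\kappa^2\tau$. This matches the scaling in the theorem.

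*Conclusions.* Pulsed momentum-space hopping combines the high contrast of lattice-induced stripes with the free position and crystal phonon of a supersolid. It needs no spin-dependent interaction and exceeds the low-density contrast limit of static Raman stripes. Its detuning tolerance is set by the cycle rate.

The result is a mean-field statement about a uniform gas, and no experiment or simulation is reported. The state is long-lived but not in equilibrium. The drive does not cool, so the stripes must be prepared, for instance by one $\pi/2$ pulse from a single minimum. The condition $\varepsilon\le\tau^7$ is sufficient but not optimized, and it is far stricter than the densities of Ref. [3] allow. Performance at those densities, in a trap, and with thermal or quantum fluctuations remains to be determined.

## Supplementary Materials

Throughout, $c$ and $C$ depend only on $s,\gamma,\gamma',D$ and may change from line to line.

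### Norm and reference solution

Group the Fourier modes into Bloch fibers,

$$\psi=\sum_{\mathbf p}\sum_{j\in\mathbb Z}\psi_{\mathbf p,j}\,e^{i[\mathbf p+(2j+1)k\hat x]\cdot\mathbf r},\qquad -k\le p_x<k .$$

The set of $\mathbf p$ may be any countable set, which includes every periodic box commensurate with the stripes. Define

$$|\psi_{\mathbf p}|^2=\sum_j\psi_{\mathbf p,j}^\dagger(1+K_x)\psi_{\mathbf p,j},\qquad \|\psi\|=\sum_{\mathbf p}|\psi_{\mathbf p}| .\tag{S1}$$

Since $1+K_x$ is comparable to $1+j^2$, the fiber norm is an $H^1$ norm on one period. In one dimension $H^1$ is closed under products and bounds the maximum. Hence $\sup|\psi|\le C\|\psi\|$, and the nonlinearity in Eq. (1) is a bounded cubic map. The flow $e^{-iKt}$ is an isometry, so Eq. (1) is locally well posed in this norm.

Let $\psi^0(t)=\mathcal L\phi^0(t)$, where $\phi^0$ is uniform and starts at $\phi_\vartheta$. During pulses it follows the ideal rotations. During waits it follows $H_{\hat z}$ with the detuning included. By the echo identity, $\phi^0=\phi_m$ at the end of cycle $m$.

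Write $\psi=\psi^0+u$. Consider one stage, meaning a pulse or a wait, of duration $t_1$. Let $G(t)$ collect all terms of the linearized equation other than $K$. Then

$$\|G\|\le\beta,\qquad \|\dot G\|\le C\beta/t_1,\qquad \beta t_1\le C,\tag{S2}$$

with $\beta=C\varepsilon$ in a pulse and $\beta=C\varepsilon^2/\tau$ in a wait. A cycle has twenty stages, so all linear propagators within it are bounded by $C$.

Substituting $\psi^0$ in Eq. (1) leaves a residual in the fiber $\mathbf p=0$. We split it into two parts.

- **The part in $\ker K$.** It vanishes in a wait, because Eq. (3) is the restriction of the period-averaged energy to $\ker K$. In a pulse it is $O(\varepsilon^2/\tau)$, which integrates to $O(\varepsilon/\tau)$.
- **The remaining part $r_\perp$.** It obeys the same bounds as $G$ in (S2) and lies where $K\ge c$. The substitution $u=u'-K^{-1}r_\perp$ replaces it by a source of size $O(\beta^2+\beta/t_1)$. Its total effect is $O(\beta)$.

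Let $\mathcal M_m$ be the linearized propagator for one cycle. For $\|u_m\|\le c$, Duhamel's formula gives

$$u_{m+1}=\mathcal M_mu_m+r_m,\qquad \|r_m\|\le C\big(\tau\|u_m\|^2+\varepsilon/\tau\big).\tag{S3}$$

### Reduction of a cycle to the two band minima

Let $y$ be the fiber $\mathbf p$ of the pair $(u,\bar u)$. It obeys $i\dot y=(\mathsf H+G)y$ with $\mathsf H={\rm diag}(K,-\bar K)$, where $\bar K$ is the complex-conjugate operator.

**Decoupling.** Suppose a gap of width $\Gamma$ divides $\mathsf H$ into an upper part $\mathsf H_1$ and a lower part $\mathsf H_2$. Then deleting the off-diagonal blocks $G_{\rm od}$ changes a stage propagator by $O(\beta/\Gamma)$.

To see this, set

$$X_{12}=\int_0^\infty e^{-v\mathsf H_1}G_{12}\,e^{v\mathsf H_2}\,dv,\qquad X_{21}=-\int_0^\infty e^{v\mathsf H_2}G_{21}\,e^{-v\mathsf H_1}\,dv .$$

Then $[\mathsf H,X]=G_{\rm od}$ and $\|X\|\le\beta/\Gamma$. For small $\beta/\Gamma$, the substitution $y=(1-X)y'$ removes $G_{\rm od}$ up to terms $O(\beta\|X\|+\|\dot X\|)$. By (S2), these integrate to $O(\beta/\Gamma)$.

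**Blocks without pair creation.** Consider a spectral block that involves only $u$. Its generator is the restriction of $K+\mathcal A(t)$, where $\mathcal A$ is Hermitian in the unweighted inner product. The unweighted squared norm $N$ is therefore conserved.

Also, $\frac d{dt}\langle K+\mathcal A\rangle=\langle\dot{\mathcal A}\rangle$, and $p_\perp^2$ is constant in a fiber. Thus $\langle K_x\rangle$ changes by at most $C\beta N$. The block propagator has norm at most $1+C\varepsilon$ in (S1). The same holds for blocks that involve only $\bar u$.

Now set $p_0=\varepsilon\tau^{-3/2}$. The explicit bands give $K\ge c|\mathbf p|^2$ in the fiber $\mathbf p$.

**Fibers with $|\mathbf p|\ge p_0$.** In a wait, decoupling $u$ from $\bar u$ costs $O(\beta/p_0^2)=O(\tau^2)$. In a pulse, their coupling is $O(\varepsilon^2)$ and lasts a time $1/\varepsilon$, so deleting it costs $O(\varepsilon)$. Hence

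$$\|\mathcal M_m\|\le1+C\tau^2\tag{S4a}$$

on these fibers.

**Fibers with $|\mathbf p|<p_0$.** Four modes have $|\mathsf H|\le Cp_0^2$, namely the two near the minima and their conjugates. All others have $|\mathsf H|\ge c$. Applying the decoupling twice separates the low, positive and negative blocks, at a cost $O(\varepsilon)$.

On the low block, the spinors differ from $\chi_\pm$ by $O(p_0)$, and $E_-=\varepsilon^2w+O(p_0^3)$. Replacing this block by the linearization of the two-minimum model has the following costs:

- In a wait, $O(p_0^3\tau/\varepsilon^2+p_0)$.
- In a pulse, where we also drop the kinetic, detuning and interaction terms, $O(p_0^2/\varepsilon+p_0+\varepsilon/\tau)$.

Both are $O(\tau^3)$ when $\varepsilon\le\tau^7$. Therefore

$$\mathcal M_m=M(w,b)\oplus W+O(\tau^3),\qquad \|W\|\le1+C\varepsilon .\tag{S4b}$$

Here $M(w,b)$ is the $4\times4$ linearization of the sequence (4) about $\phi_m$. It does not depend on $\delta$, by the echo identity.

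### Growth of linear perturbations

Let $\bar M(w)$ be the linearization about $\phi_m$ of the flow of $H_{\rm eff}$ for a time $\tau$. We compare it with $M$ in two ways.

**(a) Long wavelengths, $w\le1$.** The background and the perturbation together obey a smooth finite-dimensional system, with bounds uniform in $w$ and $b$. The sequence (4) is a palindrome with mean $H_{\rm eff}$. In a symmetric composition of flows, the second-order commutator terms cancel [16]. Thus $M=\bar M+O(\tau^3)$, and $\phi_{m+1}$ is within $O(\tau^3)$ of the image of $\phi_m$ under $H_{\rm eff}$.

The flow of $H_{\rm eff}$ conserves $S_z$ and advances $\vartheta$ by $\kappa\tau S_z$. Summing the errors over $T/\tau$ cycles gives $|S_z|\le C\tau^2T$, and then $|\vartheta_m-\vartheta|\le C\tau^2T^2$. This proves (i). In particular, $|S_z|\le1/2$ throughout.

**(b) All wavelengths.** Expand $M$ and $\bar M$ in Dyson series about the kinetic evolution, which is unitary for every $w$. Terms of second and higher order are $O(\tau^2)$. Freezing the background at $\phi_m$ in the first-order term also costs $O(\tau^2)$.

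The spinor $\phi_m$ is independent of the current $b$, and each of the eight Hamiltonians averages over $b$ to $H_{\rm eff}$. Hence, uniformly in $w$,

$$M=\bar M+M_1(b)+O(\tau^2),\qquad \|M_1\|\le C\tau,\qquad \mathbb E_bM_1=0 .$$

**An almost conserved form.** Write the background as $\phi_\pm=a_\pm e^{i\eta_\pm}$ with $a_\pm>0$. Write the perturbation as $e^{i\eta_\pm}(f_\pm+ih_\pm)$, with real fields $f$ and $h$. Under $H_{\rm eff}$, their Fourier components obey, in slow time,

$$\dot f=wh,\qquad \dot h=-(w+\mathsf g)f,\qquad \mathsf g=2A\,\mathbf a\mathbf a^T+2B\,(\Sigma_z\mathbf a)(\Sigma_z\mathbf a)^T,\tag{S5}$$

where $\mathbf a=(a_+,a_-)^T$. At $S_z=0$ the eigenvalues of $\mathsf g$ are $2A$ and $2B$, which gives Eq. (7). For $|S_z|\le1/2$ we have $c\le\mathsf g\le C$.

Set $\Lambda=1/T$, so that $\tau\le\Lambda\le1$, and define

$$Q=\frac{f^\dagger(w+\mathsf g)f+(w+\Lambda^2)\,h^\dagger h}{1+w}.$$

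This form is comparable to $|f|^2+\nu^2|h|^2$, where $\nu^2=(w+\Lambda^2)/(1+w)$ lies between $\Lambda^2$ and $1$. Under Eq. (S5), only the $\Lambda^2$ term changes, so

$$|\dot Q|\le C\Lambda^2|f||h|\le C\frac{\Lambda^2}{\nu}Q\le C\Lambda Q .$$

Thus $\bar M$ multiplies $Q$ by at most $1+C\tau\Lambda$.

For $|\mathbf p|<p_0$, add to $Q$ the squared norm of the high blocks. For $|\mathbf p|\ge p_0$, set $Q=|y|^2$. In every fiber,

$$c\Lambda^2|y|^2\le Q\le C|y|^2.\tag{S6}$$

Let $Q_m$ be this form after $m$ cycles, evaluated with the background $\phi_m$. Three corrections to the ideal evolution remain.

1. An error $O(\tau^3)|y|$ changes $Q$ by a relative amount $O(\tau^3/\Lambda)$, by (S6). This covers the error in (S4b), the error in (a), and the $O(\tau^3)$ displacement of the background that defines $Q$.
2. For $w>1$ we use (b) in place of (a). Here $\nu^2\ge1/2$, so $Q$ is comparable to $|y|^2$. The term linear in $M_1$ has zero mean, and the rest is $O(\tau^2)Q$.
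3. The high blocks and the fibers in (S4a) contribute a factor of at most $1+C\tau^2$.

Since $\tau\le\Lambda$, all three corrections are $O(\tau\Lambda)$. Conditioning on the first $m$ cycles,

$$\mathbb E\,[Q_{m+1}\mid b_1,\dots,b_m]\le(1+C\tau\Lambda)\,Q_m .$$

So $Z_m=(1+C\tau\Lambda)^{-m}Q_m$ is a nonnegative supermartingale. The maximal inequality $\mathbb P(\sup_mZ_m\ge v)\le Z_0/v$ integrates to $\mathbb E\sup_m\sqrt{Z_m}\le2\sqrt{Z_0}$.

There are at most $1/(\tau\Lambda)$ cycles, so the prefactor relating $Z_m$ to $Q_m$ stays bounded. With (S6),

$$\mathbb E\max_{m\le T/\tau}|y_m|\le CT\,|y_0| .\tag{S7}$$

This proves (ii). Summing over fibers gives the same bound for $\|u\|$. The argument also applies from any later starting cycle, conditionally on the earlier ones.

### Nonlinear stability

Let $\xi_0=c/T^2$, and let $m_*$ be the first cycle at which $\|u_m\|>\xi_0$. Define $\tilde u_m$ by the recursion (S3), with $r_m$ set to zero for $m\ge m_*$. Then $\tilde u_m=u_m$ for $m\le m_*$.

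Each source $r_m$ is determined by the cycles that precede its subsequent propagation, so (S7) applies to it. The finite quantity $Y=\mathbb E\max_{m\le T/\tau}\|\tilde u_m\|$ therefore satisfies

$$Y\le CT\Big[\|u_0\|+\frac T\tau\Big(\tau\xi_0Y+\frac\varepsilon\tau\Big)\Big].$$

Choose $c$ so that $CT^2\xi_0\le1/2$. Since $T\varepsilon/\tau^2\le\tau^4$, we obtain

$$Y\le2CT\,(\|u_0\|+\tau^4).$$

By Markov's inequality, $\max_m\|\tilde u_m\|\le\xi$ with probability at least $1-Y/\xi$. For $\xi\le\xi_0$, the cycle $m_*$ is never reached on this event, and so $u_m=\tilde u_m$ throughout. This proves (iii). ∎
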